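\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def \R {\mathbb{R}}
\def \T {\mathcal{T}}
\def \E {\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\title[Sharp regularity for degenerate fractional equations]{A direct proof of sharp gradient regularity for degenerate fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof that viscosity solutions of $|Du|^\gamma\Delta^s u=f$, with $s\in(\frac12,1)$, $\gamma>0$ and $f$ bounded, are locally $C^{1,\alpha}$ for the optimal exponent $\alpha=\frac{2s-1}{1+\gamma}$. This is the main theorem of Ara\'ujo, dos Prazeres and Topp, whose uniqueness hypothesis on the homogeneous Dirichlet problem turns out to be unnecessary. We test the equation with a small tilt of a Poisson average of the solution itself. No compactness argument and no improvement of flatness is needed.
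\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gradient estimates for uniformly elliptic integro-differential equations have been available since the work of Caffarelli and Silvestre~\cite{CS09}. Much less is known when the diffusion is switched off on a set selected by the solution. The model problem is
\begin{equation}\label{eq}
\left\{\begin{array}{rll}
|Du|^\gamma\Delta^s u&=f\quad&\mbox{in }\Omega,\\
u&=g\quad&\mbox{in }\R^N\setminus\Omega,
\end{array}\right.
\end{equation}
where $\gamma>0$, $s\in(\frac12,1)$ and
$$
\Delta^s u(x)=C_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x+z)-u(x)}{|z|^{N+2s}}\,dz .
$$
By definition, solutions are continuous in $\Omega$ and belong to $L^1_{2s}(\R^N)$, that is,
$$
\|u\|_{L^1_{2s}}:=\int_{\R^N}\frac{|u(y)|}{1+|y|^{N+2s}}\,dy<\infty .
$$

For the second-order equation $|Du|^\gamma\Delta u=f$, H\"older continuity of the gradient is due to Imbert and Silvestre~\cite{IS}, and the sharp exponent $\frac1{1+\gamma}$ to Ara\'ujo, Ricarte and Teixeira~\cite{ART}. Both papers approximate $u$ by solutions of $|Du|^\gamma\Delta u=0$, and use that these are harmonic.

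That last fact has no fractional analogue: a function which is constant in $\Omega$ solves $|Du|^\gamma\Delta^s u=0$ there, whatever its exterior values. Dos Prazeres and Topp~\cite{PT} proved Lipschitz estimates for \eqref{eq}, and $C^{1,\alpha}$ estimates for $s$ close to $1$; see \cite{FKZ,FRZ} for more general degenerate equations. Ara\'ujo and Sobral~\cite{AS} obtained gradient H\"older estimates for fractional equations imposed only on $\{Du\neq0\}$, which covers the case $f\equiv0$; see also~\cite{STU}.

The work closest to ours is that of Ara\'ujo, dos Prazeres and Topp. Their main theorem \cite[Theorem 1]{APT} asserts $C^{1,\alpha}$ regularity with the exponent \eqref{alpha} below, for all $s\in(\frac12,1)$. It assumes that $\Omega$ is a bounded $C^2$ domain, that $|g(x)|\le M(1+|x|)^\sigma$ with $\sigma<2s$, and that \eqref{eq} has only one solution when $f$ is replaced by $0$. Regularity for general $g$ is the main question left open there. We prove the theorem without any of these three hypotheses.

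\begin{theorem}\label{main}
Let $s\in(\frac12,1)$ and $\gamma>0$, let $\Omega\subset\R^N$ be open, and let $f:\Omega\to\R$ be bounded. Every viscosity solution $u$ of $|Du|^\gamma\Delta^su=f$ in $\Omega$ belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$, where
\begin{equation}\label{alpha}
\alpha=\frac{2s-1}{1+\gamma}.
\end{equation}
If $\overline B_4\subset\Omega$, then, for some $C=C(N,s,\gamma)$,
\begin{equation}\label{estimate}
\|u\|_{C^{1,\alpha}(B_1)}\le C\Big(\|u\|_{L^\infty(B_4)}+\|u\|_{L^1_{2s}}+\sup_{B_4}|f|^{\frac1{1+\gamma}}\Big).
\end{equation}
\end{theorem}

The exponent cannot be improved, because $|x|^{1+\alpha}$ solves the equation with constant $f$, as observed in~\cite{APT,PT}.

The argument in \cite{APT} goes through a comparison principle, an existence theory, maximal and minimal solutions and their stability, a compactness lemma, and an iteration which carries the uniqueness hypothesis to ever smaller balls.\footnote{The passage to a smaller ball is proved in \cite[Lemma 4]{APT} for exterior data taken from the $s$-harmonic function, and is used in \cite[Proposition 4]{APT} for data taken from $u$ itself. We have not been able to justify this step. The present paper uses no result of \cite{APT}.} We replace all of this by one maximization. After cutting $u$ off, let $U(x,t)$ be its Poisson average at height $t$. It suffices to bound
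$$
\frac{|u(x)-U(x,t)|}{t^{1+\alpha}} .
$$
Suppose that this quotient is largest at $(x_0,t_0)$, with $u>U$ there. Maximality in $x$ says that $U(\cdot,t_0)$ is a test function for $u$ at $x_0$. Maximality in $t$, together with $1+\alpha<2s$, says that this test function has negative \emph{classical} Laplacian at $x_0$. It therefore has a direction of strict concavity, and tilting it in that direction moves the contact to a point where the gradient is not small. At that point the equation is nondegenerate, and it bounds the quotient.

Several ingredients are borrowed. The function $U$ is the extension of Caffarelli and Silvestre~\cite{CS07}, and reading H\"older regularity from Poisson integrals is classical \cite[Chapter V]{St}. The tilt is a quantitative variant of the device by which Imbert and Silvestre \cite[Lemma 6]{IS} remove the factor $|Du|^\gamma$ from the homogeneous local equation. Our preliminary H\"older estimate is a weak form of the Lipschitz estimate of \cite{PT}. We reprove it by the method of Ishii and Lions \cite{IL,BCI}, using the reflection coupling of~\cite{LR}. The only result we quote is the interior derivative estimate for classical linear elliptic equations.

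Since the extension is tied to $\Delta^s$, our proof does not cover the variant for Isaacs operators stated in \cite[Theorem 6]{APT}. It would be interesting to find a substitute for $U$ in that setting.

Section~\ref{prelim} fixes the notion of solution and reduces matters to a compactly supported H\"older function. Section~\ref{sectest} constructs the test function and makes no use of the equation. Theorem~\ref{main} is proved in Section~\ref{secreg}.

\section{Preliminaries}\label{prelim}

We write $\kappa=1+\alpha$, so that
\begin{equation}\label{exponents}
1<\kappa<2s,\qquad \alpha<s,\qquad \kappa-2s=-\alpha\gamma .
\end{equation}
The letters $C,c$ denote positive \emph{universal} constants, depending only on $N,s,\gamma$, which may change from line to line. Put $\delta v(x,z)=v(x+z)+v(x-z)-2v(x)$ and, for $t\ge0$,
$$
K_t(z)=\frac{c_*}{(t^2+|z|^2)^{\frac{N+2s}2}},\qquad L_tv(x)=\frac12\int_{\R^N}\delta v(x,z)K_t(z)\,dz,
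$$
where $c_*$ is fixed by $\int K_1=1$. Thus $L:=L_0$ is a positive multiple of $\Delta^s$.

\subsection{Viscosity solutions}

We use the same notion of solution as \cite{APT}.

\begin{definition}\label{defvisc}
A function $u\in C(\Omega)\cap L^1_{2s}(\R^N)$ is a viscosity solution of $|Du|^\gamma\Delta^su=f$ in $\Omega$ if
$$
|D\varphi(x)|^\gamma\,\frac{C_{N,s}}2\bigg(\int_{|z|<r}\frac{\delta\varphi(x,z)}{|z|^{N+2s}}\,dz+\int_{|z|\ge r}\frac{\delta u(x,z)}{|z|^{N+2s}}\,dz\bigg)\ge\ (\mbox{resp.}\le)\ f(x)
$$
whenever $\varphi$ is smooth and bounded, and $u-\varphi$ attains at $x$ its maximum (resp.\ minimum) over a ball $B_r(x)\subset\Omega$.
\end{definition}

We say that $\varphi$ \emph{touches} $v\in L^1_{2s}(\R^N)$ at $x$ if $\varphi$ is smooth near $x$ and $v-\varphi$ has a local maximum at $x$. In that case $\delta v(x,z)\le\delta\varphi(x,z)=O(|z|^2)$ for small $z$, so $Lv(x)$ is well defined in $[-\infty,\infty)$. If $\varphi$ touches a solution $u$ at $x\in\Omega$ and $D\varphi(x)\ne0$, then letting $r\to0$ in Definition~\ref{defvisc} gives the pointwise inequality $|D\varphi(x)|^\gamma\Delta^su(x)\ge f(x)$, as in \cite{CS09}. The same applies to the pair $(-u,-f)$.

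Call $u\in C(\overline B_4)\cap L^1_{2s}(\R^N)$ \emph{normalized} if $\|u\|_{L^\infty(B_4)}+\|u\|_{L^1_{2s}}\le1$ and both $v=u$ and $v=-u$ satisfy
\begin{equation}\label{pointwise}
Lv(x)\ge-|D\varphi(x)|^{-\gamma}\quad\mbox{if $\varphi$ touches $v$ at $x\in B_4$ and $D\varphi(x)\ne0$.}
\end{equation}
Dividing a solution by $\Lambda>0$ divides $f$ by $\Lambda^{1+\gamma}$. Hence, if $\overline B_4\subset\Omega$, a nonzero solution becomes normalized once it is divided by the right-hand side of \eqref{estimate}, with a suitable universal $C$. Note that a normalized function satisfies
\begin{equation}\label{tail}
\int_{|z|\ge1/4}|\delta u(x,z)|K_0(z)\,dz\le C\quad\mbox{for }x\in B_4 .
\end{equation}

\subsection{H\"older continuity and localization}

\begin{lemma}[H\"older estimate]\label{holder}
If $u$ is normalized, then $[u]_{C^s(B_2)}\le C$.
\end{lemma}

\begin{proof}
Fix $\bar x\in B_2$. It suffices to find a universal $A\ge10$ such that
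$$
\Phi(x,y):=u(x)-u(y)-A|x-y|^s-2|x-\bar x|^2\le0\quad\mbox{on }\overline B_4\times\overline B_4,
$$
and then to take $x=\bar x$. Suppose that $\Phi$ has a positive maximum at $(x,y)$. Then $|x-\bar x|<1$ and $0<d:=|x-y|<\frac12$, so $x,y\in B_{7/2}$. Freezing one variable at a time, we see that $u$ is touched at $x$, and $-u$ at $y$, by functions whose gradients have length at least $sA-4\ge1$. By \eqref{pointwise}, the integrals $Lu(x)$ and $Lu(y)$ converge absolutely, and $Lu(x)-Lu(y)\ge-2$.

Let $e=(x-y)/d$. Put $z'=z-2(z\cdot e)e$ if $|z|<d/2$, and $z'=z$ otherwise. The map $z\mapsto z'$ preserves the measure $K_0(z)\,dz$. For $|z|<\frac14$, adding the two inequalities $\Phi(x\pm z,y\pm z')\le\Phi(x,y)$ gives
$$
\delta u(x,z)-\delta u(y,z')\le4|z|^2+A\big[(d+2z\cdot e)^s+(d-2z\cdot e)^s-2d^s\big]\mathbf 1_{\{|z|<d/2\}} .
$$
By strict concavity the bracket is negative almost everywhere, and by scaling its integral against $K_0$ over $\{|z|<d/2\}$ equals $-cd^{-s}$. Using \eqref{tail} for $|z|\ge\frac14$, we get $-2\le C-cAd^{-s}\le C-cA$, which is false for large $A$.
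\end{proof}

Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. Multiplication by $\eta$ yields an inequality in the whole space, with the degenerate slope moved from $0$ to $uD\eta$.

\begin{lemma}[Localization]\label{cutoff}
Let $u$ be normalized, $w=\eta u$ and $b=uD\eta$. Then $w$ and $b$ have universally bounded norms in $C^s(\R^N)$, and
\begin{equation}\label{global}
Lw(x)\ge-C-|D\psi(x)-b(x)|^{-\gamma}
\end{equation}
whenever $\psi$ touches $w$ at $x\in\R^N$ and $D\psi(x)\ne b(x)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{holder}. Next,
\begin{multline*}
\delta w(x,z)-\eta(x)\,\delta u(x,z)\\
=\delta\eta(x,z)\,u(x+z)+\big(\eta(x-z)-\eta(x)\big)\big(u(x-z)-u(x+z)\big).
\end{multline*}
For $|z|<\frac14$ this vanishes unless $|x|<\frac74$, in which case its absolute value is at most $C|z|^{1+s}$ by Lemma~\ref{holder}. For $|z|\ge\frac14$ we use $|\delta w|\le4$ and \eqref{tail}. Since $1+s>2s$, we obtain $Lw(x)\ge\eta(x)Lu(x)-C$, the first term being absent if $\eta(x)=0$. If $\eta(x)>0$, add a constant to $\psi$ so that $\psi(x)=w(x)$. Then $\psi/\eta$ touches $u$ at $x$, with gradient $(D\psi(x)-b(x))/\eta(x)$, and \eqref{pointwise} gives \eqref{global}.
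\end{proof}

\section{Poisson averages as test functions}\label{sectest}

The \emph{extension} of a function $v\in C_c(\R^N)$ is
\begin{equation}\label{extension}
V(\cdot,t)=(t^{2s}K_t)*v=v+t^{2s}L_tv\quad\mbox{for }t>0,\qquad V(\cdot,0)=v .
\end{equation}
Below, $D$ and $\Delta$ act on $x$ only. The kernel $t^{2s}K_t(z)=t^{-N}K_1(z/t)$ is an approximate identity bounded by $c_*(t^2+|z|^2)^{-N/2}$. Hence $V$ is continuous, is smooth for $t>0$, and tends to $0$ as $|x|+t\to\infty$. Also $|V|\le\|v\|_\infty$ and $|D^kV(\cdot,t)|\le C_k\|v\|_\infty t^{-k}$. Differentiating the kernel gives, as in \cite{CS07},
\begin{equation}\label{pde}
\Delta V+\T_tV=0,\qquad\mbox{where}\quad \T_t=\partial_t^2+\frac{1-2s}{t}\,\partial_t .
\end{equation}
We shall repeatedly use the identity
\begin{equation}\label{powers}
\T_t\,t^\beta=\beta(\beta-2s)\,t^{\beta-2}.
\end{equation}

Throughout this section we assume that, for some $a\in[0,1]$,
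\begin{equation}\label{H}
|v(x)-V(x,t)|\le\omega(t):=(1-a)\,t^\kappa+a\,t^{1/2}\quad\mbox{for all }x\in\R^N,\ t>0 .
\end{equation}
No constant will depend on $a$. The term $t^{1/2}$ only serves to make a supremum in Section~\ref{secreg} finite and attained. Our aim is to show that equality in \eqref{H} produces a test function whose slope avoids any prescribed vector.

\begin{proposition}[Nondegenerate contact]\label{contact}
Assume \eqref{H} and $v(0)-V(0,1)=1$. For every $q\in\R^N$ there are a point $x_1\in B_1$ and a function $\varphi$ touching $v$ at $x_1$ such that
$$
|D\varphi(x_1)-q|\ge c\qquad\mbox{and}\qquad Lv(x_1)\le-\tfrac14 .
$$
\end{proposition}

We need two lemmas. Both come from the observation that, by \eqref{pde}, the difference $W(x,r,t)=V(x,r)-V(x,t)$ satisfies
$$
\E W:=(\Delta+\T_r+\T_t)W=0\quad\mbox{in }\R^N\times(0,\infty)^2 .
$$
The operator $\E$ is the Laplacian of $\R^{N+2}$ plus a first-order term with smooth coefficients. We use the classical interior estimate for such operators \cite[Chapter 6]{GT}: for a smooth solution in a fixed closed ball, the derivatives of order at most three at the center are bounded by the supremum norm of the solution on the ball, times a constant depending only on the ball and the coefficients.

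\begin{lemma}[Derivative bounds]\label{derivatives}
Assume \eqref{H}. Then $|D^kV(\cdot,t)|\le C\omega(t)t^{-k}$ for $k=2,3$. If $a=0$, then moreover $v\in C^1(\R^N)$ and $[Dv]_{C^\alpha(\R^N)}\le C$.
\end{lemma}

\begin{proof}
By \eqref{H}, $|W|\le2\omega(3t)\le18\omega(t)$ in the ball of radius $t/2$ centered at $(x,t,2t)$. The equation $\E W=0$ is invariant under dilations and under translations in $x$, so the interior estimate gives
\begin{equation}\label{dyadic}
|D^kV(x,t)-D^kV(x,2t)|\le C\omega(t)t^{-k},\qquad k=1,2,3 .
\end{equation}
For $k=2,3$, sum \eqref{dyadic} over the heights $2^jt$, $j\ge0$. Since $\omega(2^jt)\le2^{j\kappa}\omega(t)$ with $\kappa<2$, and $D^kV(x,2^jt)\to0$, the first claim follows.

If $a=0$, sum \eqref{dyadic} with $k=1$ over the heights $2^{-j}t$, $j\ge1$. This shows that $DV(\cdot,2^{-j}t)$ converges uniformly, so $v\in C^1$, and that $|Dv-DV(\cdot,t)|\le Ct^\alpha$. Hence $|Dv(x)-Dv(y)|\le Ct^\alpha+Ct^{\alpha-1}|x-y|$, and we take $t=|x-y|$.
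\end{proof}

\begin{lemma}[Comparison of two heights]\label{heights}
Assume \eqref{H}. Then, for $x\in\R^N$ and $0<r<t$,
$$
V(x,r)-V(x,t)\le\Psi(r,t):=\Big(1-\frac{r^{2s}}{2t^{2s}}\Big)\omega(t).
$$
\end{lemma}

\begin{proof}
The exponents in $\omega$ lie in $(0,2s)$, and those in $t^{-2s}\omega$ are negative. By \eqref{powers} we have $\T_r\,r^{2s}=0$ and
$$
\E\Psi=\T_t\,\omega-\tfrac12r^{2s}\,\T_t(t^{-2s}\omega)<0 .
$$
Thus $\E(W-\Psi)>0$, and $W-\Psi$ has no local maximum in the wedge $\{0<r<t\}$. Since $\omega(t)/2\le\Psi\le\omega(t)$, the function $W-\Psi$ extends continuously to the closed wedge. It is nonpositive on $\{r=0\}$ by \eqref{H}, and on $\{r=t\}$ because $W=0$ there. Its upper limit at infinity is also nonpositive: $W$ is bounded and tends uniformly to $0$ as $|x|\to\infty$, while $\Psi\to\infty$ as $t\to\infty$. Therefore $W\le\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contact}]
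Let $h=V(\cdot,1)$. By \eqref{H} and Lemma~\ref{derivatives},
\begin{equation}\label{h}
v-h\le1=(v-h)(0)\qquad\mbox{and}\qquad|D^2h|+|D^3h|\le C\quad\mbox{in }\R^N .
\end{equation}

\smallskip
\noindent\emph{A direction of concavity.} The function $t\mapsto V(0,t)+\omega(t)$ is at least $v(0)$, with equality at $t=1$. So $\T_t$ applied to it is nonnegative at $t=1$, and \eqref{pde}, \eqref{powers} give
$$
\Delta h(0)=-\T_tV(0,1)\le\T_t\,\omega(1)\le-\min\big\{\kappa(2s-\kappa),\,s-\tfrac14\big\}=:-2N\mu ,
$$
where $\mu>0$ is universal. Hence $D^2h(0)$ has a unit eigenvector $e$ with eigenvalue at most $-2\mu$. Replacing $e$ by $-e$ if necessary, we may assume that $e\cdot(Dh(0)-q)\le0$.

\smallskip
\noindent\emph{The tilt.} For $\lambda\in(0,1)$ to be chosen, let
$$
\varphi(x)=h(x)+\mu\big(|x|^2-\lambda\,e\cdot x\big).
$$
The function $v-\varphi$ tends to $-\infty$ at infinity, so it has a global maximum point $x_1$. From $(v-\varphi)(x_1)\ge(v-\varphi)(0)=1$ and \eqref{h} we get $|x_1|^2\le\lambda\,e\cdot x_1$, and then
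\begin{equation}\label{x1}
0\le e\cdot x_1\le|x_1|\le\lambda,\qquad (v-h)(x_1)\ge1-\mu\lambda^2 .
\end{equation}
By Taylor's formula and the choice of $e$, we have $e\cdot(Dh(x_1)-q)\le-2\mu\,e\cdot x_1+C\lambda^2$. Consequently
\begin{equation}\label{slope}
e\cdot(D\varphi(x_1)-q)=e\cdot(Dh(x_1)-q)+2\mu\,e\cdot x_1-\mu\lambda\le C\lambda^2-\mu\lambda .
\end{equation}

\smallskip
\noindent\emph{The value of $Lv$.} By \eqref{extension}, Lemma~\ref{heights} with $(r,t)=(\lambda,1)$, and \eqref{x1},
$$
\lambda^{2s}L_\lambda v(x_1)=\big[V(x_1,\lambda)-h(x_1)\big]-\big[v(x_1)-h(x_1)\big]\le-\tfrac12\lambda^{2s}+\mu\lambda^2 .
$$
Since $x_1$ is a global maximum point, $\delta v(x_1,z)\le\delta\varphi(x_1,z)\le C|z|^2$ for every $z$. As $K_0\ge K_\lambda$, it follows that
$$
Lv(x_1)-L_\lambda v(x_1)\le C\int_{\R^N}|z|^2(K_0-K_\lambda)\,dz=C\lambda^{2-2s}\int_{\R^N}|z|^2(K_0-K_1)\,dz .
$$
The last integral is finite, because $K_0-K_1\le C|z|^{-N-2s}\min\{1,|z|^{-2}\}$. Thus
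\begin{equation}\label{value}
Lv(x_1)\le-\tfrac12+C\lambda^{2-2s}.
\end{equation}
For a small universal $\lambda$, inequalities \eqref{slope} and \eqref{value} give the proposition with $c=\mu\lambda/2$.
\end{proof}

\section{Interior \texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimates}\label{secreg}

\begin{proof}[Proof of Theorem~\ref{main}]
Translations and dilations preserve the form of the equation and the boundedness of $f$, so it is enough to prove \eqref{estimate}. By Section~\ref{prelim} we may assume that $u$ is normalized, and we must show that $\|u\|_{C^{1,\alpha}(B_1)}\le C$.

Let $w$ and $b$ be as in Lemma~\ref{cutoff}, and let $U$ be the extension of $w$. We claim that
$$
M:=\sup_{x\in\R^N,\ t>0}\ \frac{|w(x)-U(x,t)|}{t^\kappa+\epsilon\,t^{1/2}}
$$
has a universal bound, independent of $\epsilon>0$. Since $w\in C^s(\R^N)$ and $\int|z|^sK_1<\infty$, the numerator is at most $Ct^s$. It is also at most $2$, and it tends to $0$ as $|x|\to\infty$, uniformly in $t$. As $s>\frac12$, the quotient tends to $0$ when $t\to0$, $t\to\infty$ or $|x|\to\infty$. So $M$ is finite and is attained at some point $(x_0,\rho)$.

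We may suppose that $M>2$, which forces $\rho<1$. Replacing $u$ by $-u$ if necessary, we may also suppose that
$$
H:=w(x_0)-U(x_0,\rho)=M(\rho^\kappa+\epsilon\rho^{1/2})\ge M\rho^\kappa .
$$
The function $v(x)=w(x_0+\rho x)/H$ has extension $V(x,t)=U(x_0+\rho x,\rho t)/H$. It satisfies \eqref{H} with $a=M\epsilon\rho^{1/2}/H$, and $v(0)-V(0,1)=1$. Apply Proposition~\ref{contact} with $q=\rho\,b(x_0)/H$. Then $\psi=H\varphi((\cdot-x_0)/\rho)$ touches $w$ at $y=x_0+\rho x_1\in B_\rho(x_0)$, and by \eqref{exponents},
$$
|D\psi(y)-b(x_0)|\ge\frac{cH}{\rho}\ge cM\rho^\alpha,\qquad Lw(y)\le-\frac{H}{4\rho^{2s}}\le-\frac M4\,\rho^{-\alpha\gamma}.
$$
Moreover $|b(y)-b(x_0)|\le C\rho^s\le C\rho^\alpha$. Hence either $cM\le C+1$, and the claim holds, or $|D\psi(y)-b(y)|\ge\rho^\alpha$. In the second case \eqref{global} gives
$$
\frac M4\,\rho^{-\alpha\gamma}\le-Lw(y)\le C+\rho^{-\alpha\gamma}\le(C+1)\rho^{-\alpha\gamma},
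$$
and the claim holds again.

Letting $\epsilon\to0$, we obtain $|w-U(\cdot,t)|\le Ct^\kappa$ for all $t>0$. Lemma~\ref{derivatives}, applied to $w/C$ with $a=0$, shows that $w\in C^1(\R^N)$ and $[Dw]_{C^\alpha(\R^N)}\le C$. Since $w$ vanishes outside $B_{3/2}$ and equals $u$ in $B_1$, we conclude that $\|u\|_{C^{1,\alpha}(B_1)}\le C$.
\end{proof}

\end{document}
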